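\documentclass[onecolumn,amsmath,amssymb]{revtex4}
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\Sw}{\mathcal S}
\newcommand{\jX}{\langle X\rangle}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\eop}{\hfill$\square$\medskip}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\begin{document}

\title{Genus zero evolution of an attractive Bose-Einstein condensate in a cigar-shaped trap: semiclassical solutions up to the gradient catastrophe and design of the initial phase}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A long attractive Bose-Einstein condensate (BEC) is modeled by the one-dimensional (1D) semiclassical focusing Nonlinear Schr\"odinger equation (NLS) with a harmonic trap. Its genus zero (WKB) description has been justified through integrability, or for analytic data and short times. We prove that, despite modulational instability, every smooth solution of the genus zero equations with regular tails stays within $O(\e)$ of an exact NLS solution on any compact time interval preceding its gradient catastrophe. The initial data receive an $O(\e)$ correction. Neither integrability nor analyticity is used, and the density may have any number of humps. We also show that a genus zero flow with prescribed initial and final densities exists precisely when the time is less than half of the trap period. The two densities determine the initial phase, with a sharp Lipschitz bound. Consequently, in the semiclassical limit, exact solutions connect any two densities of equal mass.
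\end{abstract}

\maketitle

{\bf Trapped 1D BEC in the semiclassical scaling.}
Consider $N_a$ atoms of mass $m$ and scattering length $a_s<0$ in a cigar-shaped trap with radial and axial frequencies $\om_\perp$ and $\om_\parallel$. The standard model for the axial wave function $\Psi(s,z)$ is the 1D Gross-Pitaevskii equation
\[
i\hbar\Psi_s=-\frac{\hbar^2}{2m}\Psi_{zz}+\frac12m\om_\parallel^2z^2\Psi-2\hbar\om_\perp|a_s||\Psi|^2\Psi .
\]
Let $\Delta$ be the length of the cloud, and put
\[
\e^2=\frac{\hbar}{2|a_s|\om_\perp N_am\Delta},\quad k=\frac{\e m\Delta^2}{\hbar},\quad \om=k\om_\parallel,\quad z=\Delta x,\quad s=kt,\quad \Psi=\sqrt{N_a/\Delta}\,q .
\]
Then
\be\label{NLS}
\mathcal N(q):=i\e q_t+\frac{\e^2}{2}q_{xx}-\frac{\om^2x^2}{2}q+f(|q|^2)q=0
\ee
with $f(\rho)=\rho$. We allow any $\om\ge0$ and any smooth $f$ on $[0,\infty)$ with $f(0)=0$, $f'>0$, and with $f'(\rho)$ and $\rho f''(\rho)$ bounded.

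Tovbis \cite{T} (see also \cite{TH}) observed that $\e$ is of order $10^{-2}$ in experiments with $^7$Li. He set $\om=0$, which makes the cubic equation integrable, and proposed to describe the condensate by the semiclassical asymptotics known for analytic data. He also asked whether the initial phase can be recovered from the initial amplitude and other observables, and whether data can be designed to produce a desired evolution. We treat the genus zero regime of \eqref{NLS} with the trap retained, and answer both questions in that regime.

\bigskip
{\bf Genus zero solutions to the focusing NLS \eqref{NLS}.}
The genus zero ansatz $q\approx\sqrt\rho\,e^{iS/\e}$ leads to the modulation equations
\be\label{Euler}
\rho_t+(\rho S_x)_x=0,\qquad S_t+\tfrac12S_x^2+\tfrac12\om^2x^2-f(\rho)=0 .
\ee
In the defocusing case they are hyperbolic, and the ansatz is justified for smooth data \cite{Gr}. Here they are elliptic, and perturbations of a solution of \eqref{NLS} can grow like $e^{Ct/\e}$.

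Two approaches have dealt with this growth. The first is inverse scattering, available for $\om=0$ and $f(\rho)=\rho$ \cite{KMM,TVZ,TV,BT,FK}. It reaches and passes the gradient catastrophe. It requires analytic or special \cite{JM} data, together with sign conditions on a $g$-function, and the data are often modified by replacing their scattering data with a semiclassical approximation. The second is the analytic WKB method \cite{Ge,Th}; see also \cite{BKS}. It does not need integrability, but it is limited to analytic data and short times.

We use neither approach. Let $\Omega=[0,T]\times\R$ and $\jX=(1+X^2)^{1/2}$. Let $\Sw^m$ be the space of smooth functions on $\Omega$ all of whose derivatives are $O(\jX^m)$, and let $\Sw=\bigcap_{m\in\R}\Sw^m$. A smooth density $r=e^{-W}$ is {\it admissible} if, for some $\gamma\ge1$,
\be\label{adm}
|W^{(l)}(X)|\le C_l\jX^{\gamma-1}\quad(l\ge1),\qquad W'(X)\,{\rm sign}X\ge C^{-1}|X|^{\gamma-1}\quad\text{for large }|X|.
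\ee
A smooth solution of \eqref{Euler} on $\Omega$ is a {\it regular flow} if $\rho(0,\cdot)$ is admissible and $S_{xxx}\in\Sw$. Apart from positivity of the density, these conditions restrict only the tails. The amplitudes ${\rm sech}\,x$ and $e^{-x^2}$ considered in \cite{T} give admissible densities.

\begin{theorem}\label{th1}
(a) Let $(\rho,S)$ be a regular flow on $[0,T]$, and let $K>0$. For all sufficiently small $\e$, equation \eqref{NLS} has a solution $q\in C([0,T];L^2)\cap L^6(\Omega)$ with
\be\label{main}
\sup_t\|q-\sqrt\rho\,e^{iS/\e}\|_{L^2}\le C\e,\qquad
\sup_t\big\||q|^2-\rho\big\|_{L^1}\le C\e^2,\qquad
\max_{t=0,T}\big\||q|^2-\rho\big\|_{L^1}\le C\e^K,
\ee
where $C$ does not depend on $\e$.

(b) Let $(\rho,S)$ be a smooth solution of \eqref{Euler} on $[0,T_*)\times\R$, with $S_{xx}$ bounded on $[0,T]\times\R$ for each $T<T_*$. If $\rho(0,\cdot)$ is admissible and $S_{xxx}(0,\cdot)$ is a Schwartz function, then the flow is regular on $[0,T]$, and (a) applies, for every $T<T_*$.
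\end{theorem}

Thus $T$ may be arbitrarily close to the time of gradient catastrophe. The datum $q(0,\cdot)$ is constructed in the proof. We make no claim about the solution with the uncorrected WKB datum.

We next prescribe two densities in place of a density and a phase. A final density $\rho_T$ is encoded by the increasing map $\Phi$ with $\int_{-\infty}^{\Phi(X)}\rho_T=\int_{-\infty}^Xr$.

\begin{theorem}\label{th2}
(a) Regular flows on $[0,T]$ exist only if $\om T<\pi$.

(b) Let $\om T<\pi$ and let $r$ be admissible. Suppose that $\inf\Phi'>0$ and that $\Phi''$ is a Schwartz function. Then there is a regular flow with $\rho(0,\cdot)=r$ and $\rho(T,\cdot)=\rho_T$. It is unique up to an additive constant in $S$. Every regular flow arises in this way.

(c) Two regular flows with the same $r$ satisfy
\be\label{stab}
\|S_x(0,\cdot)-\tilde S_x(0,\cdot)\|_{L^\infty}\le\frac{\om}{\sin\om T}\,\|\Phi-\tilde\Phi\|_{L^\infty}.
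\ee
The constant, read as $1/T$ when $\om=0$, is sharp.
\end{theorem}

\begin{corollary}\label{cor}
Let $\om T<\pi$, and let $n_0,n_T\in L^1(\R)$ be nonnegative with equal positive mass. There are solutions $q^\e$ of \eqref{NLS} such that $|q^\e(0)|^2\to n_0$ and $|q^\e(T)|^2\to n_T$ in $L^1$ as $\e\to0$.
\end{corollary}

For $\om=0$ the time $T$ is unrestricted. The two-point problem for the linear Schr\"odinger equation was related to optimal transport in \cite{Wo}. For \eqref{Euler} it is the mean field planning problem of P.-L.~Lions, where convexity gives weak solutions and uniqueness of the density \cite{plan}. Smooth 1D solutions are known on the circle \cite{MM}, and inside the support of compactly supported densities \cite{CMP}. From \cite{CMP} we take the use of the elliptic equation for the trajectories and of the maximum principle for their derivative. Theorem \ref{th2} adds the trap and uniform control of the tails, where ellipticity degenerates. The main new tool is Lemma \ref{inv}, a right inverse of the linearized NLS whose norm is only a power of $1/\e$.

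\bigskip
{\bf Calculation of regular flows.}
Let $x(t,X)$ solve $x_t=S_x(t,x)$, $x(0,X)=X$. Put $j=x_X$, $r=\rho(0,\cdot)$ and $D=\partial_t^2+\om^2$. Then $\rho=r/j$, and \eqref{Euler} becomes
\be\label{Lag}
Dx+H[x]=0,\qquad H[x]=-\frac1j\,\partial_Xf(r/j)=c\,j_X-f'(r/j)\frac{r'}{j^2},\qquad c=f'(r/j)\frac r{j^3}.
\ee
Conversely, a solution of \eqref{Lag} determines $(\rho,S)$ up to a constant in $S$. Since $S_{xx}=j_t/j$, a flow with admissible $r$ is regular exactly when $j\asymp1$ and $j_X\in\Sw$.

We have $H[x]=-r^{-1}\partial_Xp(r/j)$ with $p'(\rho)=\rho f'(\rho)$. Hence
\be\label{diff}
H[x+e]-H[x]=r^{-1}(r\bar c\,e_X)_X,
\ee
where $\bar c$ is the average of $c$ over the segment from $j$ to $j+e_X$. Differentiating \eqref{Lag} gives
\be\label{jeq}
Dj=\partial_X\big(j^{-1}\partial_Xf(\rho)\big)=-\partial_X\big(c\,j_X-f'(\rho)r'j^{-2}\big).
\ee
In particular, $\tau=j/r=1/\rho$ satisfies
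\be\label{tau}
D\tau\le0\quad\text{at every minimum point of }\tau(t,\cdot).
\ee

{\it Proof of Theorem \ref{th2}(a).} Suppose $T\ge\pi/\om$. The function $\tau$ has a positive lower bound and tends to infinity with $|X|$. So for $\om'$ slightly below $\om$, the quotient $\tau/\cos\om'(t-\frac{\pi}{2\om})$ attains its minimum over $[0,\pi/\om]\times\R$ at an interior point. There $D\tau\ge(\om^2-\om'^2)\tau>0$, contrary to \eqref{tau}. \eop

When $\om T<\pi$ we fix $\om_1\in(\om,\pi/T)$ and put $\beta(t)=\cos\om_1(t-T/2)$. Then $0<\beta\le1$ on $[0,T]$, and $D\beta=-\nu\beta$ with $\nu=\om_1^2-\om^2>0$. At an interior maximum of $u/\beta$ in $t$ we have $Du\le-\nu u$.

\begin{lemma}\label{mp}
Let $\om T<\pi$ and $L=D+\bar c\,\partial_X^2+d\,\partial_X$, where $\bar c\ge0$ and $|\bar c|+|d|\le C\sqrt r$. Let $e$ be smooth and of polynomial growth on $\Omega$ or on a half-strip $\pm X\ge R$. If $Le\ge0$, and $e\le0$ on the boundary, then $e\le0$. If $e=0$ at $t=0,T$ and $Le=O(r^n)$, $n\ge1$, then $e=O(r^n)$.
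\end{lemma}

{\it Proof.} For any $m\in\R$ and large $\lambda$, the function $B_m=\beta(\lambda^2+X^2)^{m/2}$ satisfies $LB_m\le-\nu B_m/2$. For large $m$, $e/B_m$ vanishes at infinity, and it has no positive interior maximum if $Le\ge0$. For the second claim, note that $L(\beta r^n)\le-\nu\beta r^n/2$ for large $|X|$, and apply the first claim to $\pm e-C\beta r^n$. \eop

To restore uniform ellipticity we work in {\it cells} $|X-X_0|\le\sqrt{r(X_0)}$, with the variable $Y=(X-X_0)/\sqrt{r(X_0)}$. On a cell $r\asymp r(X_0)$. Gagliardo-Nirenberg interpolation on cells gives the following rule.

\smallskip
(I) Suppose that all $(t,Y)$-derivatives of $e$ are bounded by polynomials in $X_0$, and that $e=O(r^n)$ in $L^2(dt\,dY)$ on cells, $n\ge1$. Then the $(t,X)$-derivatives of $e$ of order $l$ are $O(r^{(n-l)/2})$.
\smallskip

We write $u=\tilde O(r^n)$ if every derivative of $u$ is bounded by $r^n$ times a polynomial. We use De Giorgi-Nash and Schauder estimates, up to a flat Dirichlet boundary, as in \cite{GT}.

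\begin{lemma}\label{tails}
Let $r$ be admissible, and let $x$ be a smooth solution of \eqref{Lag} on $\Omega$ with $x(0,X)=X$ and $j\asymp1$.
(a) If $\om T<\pi$ and $j_X(T,\cdot)$ is a Schwartz function, then $j_X\in\Sw$.
(b) If $j_{Xt}(0,\cdot)$ is a Schwartz function, then $j_X\in\Sw$ on $[0,T']\times\R$ for each $T'<T$.
\end{lemma}

{\it Proof.} In case (b) all estimates are made on intervals shorter than $[0,T]$. On cells, \eqref{jeq} is a uniformly elliptic equation in divergence form, whose coefficients are uniformly smooth functions of $(Y,j)$. So all $(t,Y)$-derivatives of $j$ are bounded, and those of $H[x]$ are $O(\sqrt r)$.

Let $G$ be the inverse of $D$ with zero Dirichlet data in case (a), and with zero Cauchy data at $t=0$ in case (b). Write $x=x^0+y$ with $y=-GH[x]=O(\sqrt r)$. Then $Dx^0=0$, so $j^0=x^0_X$ satisfies $j^0_X\in\Sw$ by hypothesis. Averaging $j=j^0+y_X$ over unit intervals shows that $j^0\asymp1$ for large $|X|$.

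For $|X|\ge R_n$ large we may therefore define $y_0=0$ and $y_{n+1}=-GH[x^0+y_n]$. By \eqref{diff} and induction, $y_{n+1}-y_n=\tilde O(r^{n+1})$. Thus $e=y-y_n$ satisfies
\be\label{eeq}
De+r^{-1}(r\bar c\,e_X)_X=D(y_{n+1}-y_n)=O(r^n),\qquad \bar c\asymp r,\quad \bar c_t=O(r),\quad\bar c_X=O(\sqrt r).
\ee
The bounds on $\bar c$ do not depend on $n$ if $R_n$ is large enough. In case (a), Lemma \ref{mp} gives $e=O(r^n)$.

In case (b) we use interior propagation of smallness \cite{ARRV}. It concerns an $H^1$ solution of ${\rm div}(\mathbb A\nabla u)+hu=g$ in a rectangle, with $\mathbb A$ symmetric, Lipschitz and uniformly elliptic and with $h$ bounded. If $u$ vanishes on a disc, then its $L^2$ norm on a smaller rectangle is at most $C\|g\|_2^\theta(\|u\|_2+\|g\|_2)^{1-\theta}$. Here $C$ and $\theta>0$ depend only on the geometry and on the bounds for $\mathbb A$ and $h$. Multiplied by $r/r(X_0)$, equation \eqref{eeq} has this form on each cell. Since $e$ has zero Cauchy data, it extends by zero to $t<0$. Hence $e=O(r^{\theta n})$ in $L^2$ on cells, with $\theta$ independent of $n$.

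In both cases $n$ is arbitrary and $y_n=\tilde O(r)$. So (I) gives $y\in\Sw$. \eop

Theorem \ref{th1}(b) follows from Lemma \ref{tails}(b), because $j=\exp\int_0^tS_{xx}\,dt\asymp1$ and $j_{Xt}(0,\cdot)=S_{xxx}(0,\cdot)$.

\medskip
{\it Proof of Theorem \ref{th2}(b),(c).} The final condition reads $x(T,\cdot)=\Phi$. For any regular flow this map has the stated properties. Put $s(t)=\sin\om t/\sin\om T$, or $t/T$ if $\om=0$. We seek $x=x^0+y$, where $x^0=s(T-t)X+s(t)\Phi(X)$ and $y=0$ at $t=0,T$. Note that $j^0\ge j_*>0$.

{\it Step 1: periodic data.} First let $r$ and $\Phi'$ be smooth, positive and periodic with a common period. Let $y$ be a smooth periodic solution with $j>0$.

At a positive maximum of $y/\beta$ we have $j=j^0$ and $y_{XX}\le0$, so \eqref{Lag} gives $\nu y\le C$. Minima are treated in the same way.

At an interior maximum of $j/\beta$ we have $j_X=0$ and $j_{XX}\le0$, so $\rho_X=r'/j$ and $\rho_{XX}\ge r''/j$. If $j\ge1$ there, \eqref{jeq} gives $-\nu j\ge Dj\ge-C$.

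By \eqref{tau}, $\tau+\delta t(T-t)$ has no interior minimum for $\delta>0$. So $\rho$ is bounded by its values at $t=0,T$. Altogether,
\be\label{apr}
|y|\le C,\qquad r/C\le j\le C,
\ee
where $C$ depends on the data only through $\|r\|_{C^2}$, $\|\Phi'\|_{C^1}$ and $\inf\Phi'$.

Equation \eqref{jeq} is now uniformly elliptic, so $j$ and $y=-GH[x]$ are bounded in every $C^l$. The linearization of \eqref{Lag} has the form $D+c\partial_X^2+d\partial_X$. After conjugation by $\beta$ its zeroth order coefficient is $-\nu$, so its Dirichlet problem is uniquely solvable in H\"older spaces. Join the data linearly to $r=\Phi'=1$, for which $y=0$ is a solution. The continuity method then solves the periodic problem.

{\it Step 2: the line.} Take periodic data that agree with the given ones on $[-n,n]$, with the three quantities above controlled uniformly in $n$. By \eqref{apr} and local elliptic estimates, a subsequence converges to a smooth solution on $\Omega$ satisfying \eqref{apr}. By Lemma \ref{tails}(a), it remains to bound $j$ below for large $|X|$. We use the following consequence of \eqref{Lag}:
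\be\label{good}
Dy=-c\,y_{XX}+O(r\jX^{\gamma-1})\quad\text{and}\quad c\asymp r\qquad\text{wherever }|y_X|\le j_*/2 .
\ee

{\it Step 3: decay of $y$.} Let $B=\beta(C_1e^{-\kappa\jX}+\delta e^{\kappa\jX})$, with $\delta>0$ and $\kappa>0$ small. At a positive maximum of $(y-B)/\beta$ we have $B<y\le C$. Hence $|y_X|\le\kappa B\le j_*/2$, $y_{XX}\le2\kappa B$ and $Dy\le-\nu B$. Then \eqref{good} gives $(\nu-C\kappa)B\le Cr\jX^{\gamma-1}$. This is false for small $\kappa$ and large $C_1$, independently of $\delta$. Letting $\delta\to0$, and treating $-y$ likewise, we get $|y|\le C_1e^{-\kappa|X|}$.

{\it Step 4: the slope of $y$.} We use Kruzhkov's doubling of variables. Let $|X_0|$ be large, $h=\langle X_0\rangle^{-\gamma}$ and $\theta=j_*/6$. On the set where $|X_i-X_0|\le h$ for $i=1,2$ and $d=|X_1-X_2|\le h/4$, put
\[
u=y(t,X_1)-y(t,X_2),\qquad
\Gamma=\theta\Big(d-\frac{2d^2}h+\frac{(X_1-X_0)^2+(X_2-X_0)^2}h\Big).
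\]
We have $u/\beta\le\Gamma$ when $d=0$ or $t=0,T$. The same holds on the rest of the boundary by Step 3, since $\Gamma\ge\theta h/8$ there.

Suppose that $u/\beta-\Gamma$ has a positive maximum. At that point $|\partial_{X_i}\Gamma|\le3\theta$ and $\partial_{X_i}^2\Gamma=-2\theta/h$. So \eqref{good} applies at $X_1$ and $X_2$, and
\[
y_{XX}(t,X_1)\le-2\theta\beta/h,\qquad y_{XX}(t,X_2)\ge2\theta\beta/h .
\]
Since $r(X_i)\asymp r(X_0)$, we obtain $Du\ge r(X_0)\big(C^{-1}h^{-1}-C\langle X_0\rangle^{\gamma-1}\big)>0$. This contradicts $Du\le-\nu u<0$. Hence $u\le\Gamma$, which gives $|y_X(t,X_0)|\le\theta$. Thus $j\asymp1$, and the flow is regular.

{\it Step 5: uniqueness and stability.} By \eqref{diff}, the difference of two regular flows with the same $r$ solves $L(x-\tilde x)=0$, with $L$ as in Lemma \ref{mp}. Also $Ls=0$. Therefore $|x-\tilde x|\le s(t)\|\Phi-\tilde\Phi\|_{L^\infty}$. This proves uniqueness. Dividing by $t$ and letting $t\to0$ gives \eqref{stab}. Equality holds for $\tilde x=x+s(t)$. \eop

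We also need to solve the linearization of \eqref{Lag} at a regular flow,
\[
L_0\xi=D\xi+r^{-1}(rc\,\xi_X)_X=g,\qquad\xi=0\text{ at }t=0,T .
\]

\begin{lemma}\label{ell}
This problem defines a continuous map $L_0^{-1}:\Sw^m\to\Sw^m$ for each $m\in\R$. If $g$ is supported in a fixed compact subset of $\Omega$, then every derivative of $\xi$ is $O(r^n)$ for every $n$, with a constant controlled by finitely many derivatives of $g$.
\end{lemma}

{\it Proof.} Exhaustion by rectangles, with the barrier $B_m$, gives a smooth solution $\xi=O(\jX^m)$. It is unique by Lemma \ref{mp}. Schauder estimates on cells bound its $(t,Y)$-derivatives polynomially. With $G$ the Dirichlet inverse of $D$, put
\[
\xi_n=\sum_{l=0}^n\big(G(D-L_0)\big)^lGg\in\Sw^m .
\]
Then $L_0\xi_n-g=\tilde O(r^{n+1})$, so $\xi-\xi_n=O(r^n)$ by Lemma \ref{mp}. Rule (I) gives $\xi\in\Sw^m$. If $g$ has compact support, so does $\xi_n$, and (I) gives the stated decay. Both continuity statements follow from the closed graph theorem. \eop

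\bigskip
{\bf Construction of exact solutions to \eqref{NLS}.}
We now prove Theorem \ref{th1}(a). By Theorem \ref{th2}(a), $\om T<\pi$. The symbol $\Lambda$ denotes any quantity of the form $C\log^C(1/\e)$, and $\|\cdot\|$ is the norm of $L^2(\Omega)$. We fix a smooth $\chi$ with $0\le\chi\le1$, equal to $1$ on $[-1,1]$ and to $0$ outside $[-2,2]$.

\medskip
{\it An approximate solution.} Let $R=\log^2(1/\e)$. Define $r_\e=e^{-W_\e}$ by
\[
W_\e(0)=W(0),\qquad W_\e'=\chi(X/R)W'+(1-\chi(X/R))\,{\rm sign}X .
\]
Then $r_\e-r=O(\e^\infty)$ in $\Sw$. The upper bounds in \eqref{adm} hold uniformly in $\e$, and $W_\e'\,{\rm sign}X\ge1/C$ outside a fixed interval. Also $W_\e''=0$ for $|X|\ge2R$, so all derivatives of $W_\e$ are at most $\Lambda$.

To any smooth $x(t,X)$ with $j\asymp1$ we attach $A>0$ and $\Sigma$ through $A^2(t,x(t,X))=r_\e/j$ and $\Sigma_x(t,x(t,X))=x_t$. The continuity equation then holds exactly. Therefore
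\be\label{res}
\mathcal N(Ae^{i\Sigma/\e})=-\mathcal R\,Ae^{i\Sigma/\e},\qquad
\mathcal R=\Sigma_t+\tfrac12\Sigma_x^2+\tfrac12\om^2x^2-f(A^2)-\frac{\e^2A_{xx}}{2A},
\ee
and
\be\label{E}
\partial_x\mathcal R=E[x]:=Dx+H_\e[x]-\frac{\e^2}{2j}\partial_X\Big(\frac{\ell_X}j+\ell^2\Big),\qquad
\ell=\frac{A_x}A=-\frac{W_\e'+j_X/j}{2j}.
\ee
Here $H_\e$ is $H$ with $r_\e$ in place of $r$.

For the given regular flow, $E[x]$ is $O(\e^2)$ in $\Sw^{2\gamma-2}$ and $O(\e^2\Lambda)$ in $\Sw$. Put $x_{(0)}=x$ and $x_{(n+1)}=x_{(n)}-L_0^{-1}E[x_{(n)}]$. At a map within $O(\e^2\Lambda)$ of $x$ in $\Sw$, the coefficients of $E'-L_0$ are $O(\e^2\Lambda)$ in $\Sw^0$. By Lemma \ref{ell} and induction, $E[x_{(n)}]=O(\e^{2n+2}\Lambda)$ in $\Sw$. For any $K'$ we thus obtain a map $x^\e$, equal to $x$ at $t=0,T$, with
\[
E[x^\e]=O(\e^{K'})\text{ in }\Sw,\qquad x^\e-x=O(\e^2\Lambda)\text{ in }\Sw,\qquad x^\e-x=O(\e^2)\text{ in }\Sw^{2\gamma-2}.
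\]

Let $q_a=Ae^{i\Sigma/\e}$ be attached to $x^\e$. We fix the free function of $t$ in $\Sigma$ by requiring $\mathcal R=0$ on $X=0$ and $\Sigma(0,0)=S(0,0)$. Then
\be\label{small}
|\mathcal R|\le C\e^{K'},\qquad\|\mathcal N(q_a)\|\le C\e^{K'}.
\ee
For $|X|\le R$, both $|\Sigma-S|$ and $|A^2/\rho-1|$ are at most $C\e^2\jX^{3\gamma}$. The remaining region carries mass $O(\e^\infty)$. At $t=0,T$ we have $\|A^2-\rho\|_{L^1}=\|r_\e-r\|_{L^1}$. Hence $q_a$ satisfies \eqref{main}.

From now on $r,W,x,j,c$ denote the $\e$-dependent objects.

\medskip
{\it The linearized equation for the trajectories.} The expression $rE[x]$ is the variational derivative of
\[
\iint r\Big(-\tfrac12x_t^2+\tfrac12\om^2x^2-\frac1\rho\int_0^\rho f+\frac{\e^2}2\ell^2\Big)dX\,dt,\qquad\rho=r/j .
\]
So $P=\sqrt r\,E'[x]\,r^{-1/2}$ is formally symmetric, and it has the form
\be\label{P}
P\zeta=D\zeta+(c_1\zeta_X)_X+c_0\zeta+\e^2(b\zeta_{XX})_{XX},
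\ee
\[
b=\frac1{4j^4},\qquad c_1=c+\e^2b_1,\qquad c_0=\tfrac12(cW')_X-\tfrac14cW'^2+\e^2b_0 .
\]
The functions $b_0,b_1$ are polynomials in $1/j$ and in the $X$-derivatives of $W$ and $j$. Since $W''$ is supported in $|X|\le2R$ and $j_X$ is bounded in $\Sw$,
\be\label{bi}
|b_i|\le\Lambda,\qquad|\partial_Xb_i|\le\Lambda\jX^{-2},\qquad|b_X|\le C\jX^{-2}b .
\ee
The operator $P$ is elliptic at the unstable wave numbers and dispersive at higher ones. We control both ranges with one multiplier of Morawetz-Kato type \cite{MK}.

Let $X_\e=(C_2\log(1/\e))^{1/\gamma}$, with $C_2$ so large that $r\le\e^3\jX^{-2}$ for $|X|\ge X_\e$. Let $\vartheta$ be smooth, with $\jX^{-2}\le\vartheta\le1$, $\vartheta=\jX^{-2}$ for $X\le-1$, and $\vartheta=1$ for $X\ge0$. For $0<\eta\le\e$ put
\[
\mu=M\big(\jX^{\gamma-1}\chi(X/X_\e)+\vartheta\big)+\eta,\qquad a=\exp\int_0^X\mu,\qquad\mathcal M\varphi=a\varphi_X-a'\varphi .
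\]
We fix $M\ge1$ so large that, for small $\e$,
\be\label{M}
|b_X|\le\tfrac12\mu b\ \text{ everywhere},\qquad|c_X|\le\tfrac12\mu c\ \text{ and }\ |W'|\le\mu\ \text{ for }|X|\le X_\e .
\ee
Because $x^\e$ converges to the given flow, $M$ can be chosen independently of $\e$, $\eta$ and $K'$.

By construction $a\jX^{-2}\le a'$ and $|a''|+|a'''|\le\Lambda a'$. For $|X|\le X_\e$ the factor $\Lambda$ can be replaced by $C\jX^{2\gamma-2}$. There is also an $N_1$, independent of $\eta$ and $K'$, such that
\be\label{abound}
\e^{N_1}\le a,\,a'\le\e^{-N_1}\ \text{ for }|X|\le X_\e,\qquad a'\ge\eta\,\e^{N_1}\ \text{ for }|X|\le2/\eta .
\ee
Let $\mathcal H$ be the real Hilbert space with norm
\[
\|\zeta\|_{\mathcal H}^2=\iint a'\big(\zeta^2+\zeta_t^2+(r+\e)\zeta_X^2+\e^2\zeta_{XX}^2\big)\,dX\,dt .
\]
Test functions $\varphi$ are real and compactly supported in the interior of $\Omega$.

\begin{lemma}\label{Psolve}
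Let $g$ be a distribution supported in $|X|\le X_\e$, with $|\langle g,\mathcal M\varphi\rangle|\le\|\varphi\|_{\mathcal H}$ for all $\varphi$. For small $\e$ there is a solution of $P\zeta=g$ with $\|\zeta\|_{\mathcal H}\le C$, where $C$ is independent of $\e$ and $\eta$.
\end{lemma}

{\it Proof. Step 1: coercivity.} We have $(\mathcal M\varphi)_X=a\varphi_{XX}-a''\varphi$. Integration by parts gives
\begin{align}\label{ident}
\langle P\varphi,\mathcal M\varphi\rangle={}&\iint\Big[\tfrac32a'(\varphi_t^2-\om^2\varphi^2)+\tfrac12(c_1a'+c_{1X}a)\varphi_X^2+\tfrac{\e^2}2(ba'-b_Xa)\varphi_{XX}^2\Big]\nonumber\\
&-\iint\Big[\e^2b\,\varphi_{XX}(a''\varphi_X+a'''\varphi)+\tfrac12\big((c_1a'')_X+3c_0a'+c_{0X}a\big)\varphi^2\Big].
\end{align}
Consider first the terms containing $b_0$ or $b_1$, and the terms containing $c$ in the region $|X|\ge X_\e$. By \eqref{bi} and the choice of $X_\e$, they are bounded by $\e^2\Lambda a'(\varphi^2+\varphi_X^2)$. The mixed term is bounded by $\e^2\Lambda a'|\varphi_{XX}|(|\varphi_X|+|\varphi|)$. Together these contribute at most $\e^{1/2}\Lambda\|\varphi\|_{\mathcal H}^2$.

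The rest of the first line is at least $C^{-1}\|\varphi\|_{\mathcal H}^2$. This follows from \eqref{M}, from the Poincar\'e inequality in $t$ with $\om T<\pi$, and from
\[
\e\iint a'\varphi_X^2=-\e\iint a'\varphi\varphi_{XX}+\frac\e2\iint a'''\varphi^2\le\iint a'(\varphi^2+\e^2\varphi_{XX}^2).
\]
The rest of the second line has integrand at most $Cr\jX^{3\gamma}a'\varphi^2$. It is absorbed outside a fixed interval $[-R_0,R_0]$. Hence, uniformly in $\e$ and $\eta$,
\be\label{coer}
\mathfrak b(\varphi,\varphi)\ge C^{-1}\|\varphi\|_{\mathcal H}^2,\qquad
\mathfrak b(\zeta,\varphi):=\langle P\zeta,\mathcal M\varphi\rangle+C_0\iint_{|X|\le R_0}\zeta\varphi .
\ee

{\it Step 2: solution up to a compact error.} Let $\mathcal G$ be the space with norm
\[
\|g\|_{\mathcal G}^2=\iint a\Big(\mu+\frac1{\mu(r+\e)}\Big)g^2 .
\]
Then $|\langle g,\mathcal M\varphi\rangle|\le\|g\|_{\mathcal G}\|\varphi\|_{\mathcal H}$. Let $g$ either be as in the lemma or lie in the unit ball of $\mathcal G$.

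For each $\varphi$ the functional $\mathfrak b(\cdot,\varphi)$ is continuous on $\mathcal H$, and by \eqref{coer} its norm is at least $C^{-1}\|\varphi\|_{\mathcal H}$. The Hahn-Banach and Riesz theorems (J.-L.~Lions' form of the Lax-Milgram lemma) give $\zeta$ with $\|\zeta\|_{\mathcal H}\le C$ and $\mathfrak b(\zeta,\varphi)=\langle g,\mathcal M\varphi\rangle$ for all $\varphi$. The adjoint of $\mathcal M$ is $u\mapsto-a^{-1}(a^2u)_X$. Therefore
\[
P\zeta=g+\mathcal K\zeta+a^{-2}h(t),\qquad\mathcal K\zeta=C_0a^{-2}\int_{-\infty}^X{\bf 1}_{[-R_0,R_0]}\,a\zeta\,dX',
\]
for some distribution $h$.

Fix $\e$ and $\eta$, pair this equation with $\phi(t)\chi(X+n)$, and let $n\to\infty$. The last term has size $|\langle h,\phi\rangle|a(-n)^{-2}$, while the others are $O(a(-n)^{-1/2})$. Since $\eta>0$, we have $a(-n)\to0$. So $h=0$.

{\it Step 3: removal of the error.} The function $\mathcal K\zeta$ vanishes for $X<-R_0$. On any fixed bounded set its $H^1$ norm is at most $C\|\zeta\|_{\mathcal H}$. For $X>R_0$ it equals $a^{-2}$ times a function of $t$ whose $L^2$ norm has the same bound. For $X\ge0$ we have $\mu\ge1$ and $a\ge e^X$. Also $a(r+\e)\ge1/C$ there, by \eqref{M} and the monotonicity of $a$. Thus the $\mathcal G$ norm of $\mathcal K\zeta$ over $X\ge n$ is at most $Ce^{-n}\|\zeta\|_{\mathcal H}$.

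It follows that $\|\mathcal K\zeta\|_{\mathcal G}\le C$. Cutting off and mollifying, we find $\tilde g$ with $\|\mathcal K\zeta-\tilde g\|_{\mathcal G}\le1/4$. Its support and all its derivatives are bounded independently of $\e$, $\eta$ and $g$.

Let $P_0=\sqrt r\,L_0\,r^{-1/2}$ be formed with the original flow and density. Lemma \ref{ell} gives a solution of $P_0\tilde\zeta=\tilde g$ whose derivatives decay faster than every power of that density. The weights of $\mathcal H$ and $\mathcal G$ are bounded by a fixed negative power of it. The coefficients of $P-P_0$ are $O(\e)$. Hence $\|\tilde\zeta\|_{\mathcal H}\le C$, and for small $\e$,
\[
\|P(\zeta-\tilde\zeta)-g\|_{\mathcal G}\le\tfrac14+C\e\le\tfrac12 .
\]
Repeat the construction with this remainder as the source, and sum the resulting geometric series in $\mathcal H$. \eop

{\it The linearized NLS.} The derivative of $\mathcal N$ at $q_a$ is the real-linear operator
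\[
\mathcal Lw=\mathcal L_0w+2f'(A^2)\,q_a\,{\rm Re}(\bar q_aw),\qquad
\mathcal L_0=i\e\partial_t+\tfrac{\e^2}2\partial_x^2-\tfrac12\om^2x^2+f(A^2).
\]

\begin{lemma}\label{inv}
There is an $N$, independent of $K'$, with the following property. If $K'\ge N$ and $\e$ is small, then $\mathcal L$ has a real-linear right inverse $\mathcal T$ on $L^2(\Omega)$ with
\[
\|\mathcal TF\|_{C([0,T];L^2)}+\|\mathcal TF\|_{L^6(\Omega)}\le\e^{-N}\|F\| .
\]
\end{lemma}

{\it Proof.} Let $\|F\|=1$. The exponents $N_2,N_3,\dots$ below do not depend on $\eta$ or $K'$. Since $A^2dx=r\,dX$, the norm of $q_au$ in the variable $x$ equals the norm of $\sqrt r\,u$ in the variable $X$.

{\it Step 1: reduction to a real localized source.} Solve $\mathcal L_0w_0=F$ with $w_0(0)=0$. The evolution is unitary, so $\|w_0\|\le C/\e$. Then $\mathcal Lw_0=F+q_aB_0$, where $B_0=2f'(A^2){\rm Re}(\bar q_aw_0)$ is real. Put $B_1=B_0{\bf 1}_{|X|\le X_\e}$. Then
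\[
\|B_1\|\le C/\e,\qquad\|q_a(B_0-B_1)\|\le C\e^2 .
\]

{\it Step 2: a displacement.} Let $g=\sqrt r\,j^{-1}\partial_XB_1$. One integration by parts and \eqref{abound} give $|\langle g,\mathcal M\varphi\rangle|\le\e^{-N_2}\|\varphi\|_{\mathcal H}$. Take the solution provided by Lemma \ref{Psolve}, multiply it by $\chi(\eta X)$, and call the product $\zeta$. Each term of the commutator of $P$ with this cutoff carries a factor $\eta$. So \eqref{abound} gives
\be\label{cut}
P\zeta=g+e_0+\partial_Xe_1,\qquad
\|e_0\|+\|e_1\|\le\eta^{1/2}\e^{-N_3},\qquad\|\zeta\|+\|\zeta_t\|+\|\zeta_X\|\le\eta^{-1/2}\e^{-N_3}.
\ee

{\it Step 3: back to the wave function.} Vary $x$ in the direction $\xi=\zeta/\sqrt r$. The corresponding variation $\sigma$ of $\Sigma$, at a fixed Eulerian point, satisfies $\sigma_X=j\xi_t-j_t\xi$. It contains a free function of $t$. The variation of $q_a$ is
\[
w_1=q_a\Big(-\frac{(r\xi/j)_X}{2r}+\frac{i\sigma}\e\Big).
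\]
The variation of $\mathcal R$ is $B=\sigma_t+\mathcal D\xi$. Here $\sigma_t$ is taken at fixed $X$, and $\mathcal D$ is a third order operator in $X$ whose coefficients are uniformly smooth on $|X|\le2$. Differentiating \eqref{res} and \eqref{E} gives
\be\label{var}
\mathcal Lw_1=-\mathcal Rw_1-q_aB,\qquad B_X=jE'[x]\xi-\xi\,\partial_XE[x].
\ee
These linear identities hold for smooth $(\xi,\sigma)$. By mollification they hold in distributions.

Let $Ju$ be the primitive of $u$ in $X$ normalized by $\int\chi Ju\,dX=0$. For $X'$ between $0$ and $X$ we have $r(X)/r(X')\le Ce^{-|X-X'|/C}$. Young's inequality then gives
\[
\|\sqrt r\,Ju\|+\|\sqrt r\,J(u_X)\|\le C\|\sqrt r\,u\| .
\]
Take $\sigma=J(j\xi_t-j_t\xi)+\sigma_0(t)$, where
\[
\sigma_0(0)=0,\qquad\sigma_0'\int\chi\,dX=\int\chi\,(B_1-\mathcal D\xi)\,dX .
\]
Moving the derivatives in $\mathcal D$ onto $\chi$ shows that $\sup|\sigma_0|\le C(\|B_1\|+\|\zeta\|)$. This choice gives $\int\chi(B-B_1)\,dX=0$. So \eqref{cut} and \eqref{var} yield
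\[
B-B_1=J\Big(\frac j{\sqrt r}(e_0+\partial_Xe_1)-\xi\,\partial_XE[x]\Big).
\]
Write $jr^{-1/2}\partial_Xe_1=\partial_X(jr^{-1/2}e_1)-e_1\partial_X(jr^{-1/2})$ and use $|W'|\le\Lambda$. We obtain
\[
\|w_1\|\le\eta^{-1/2}\e^{-N_4},\qquad
\|q_a(B-B_1)\|+\|\mathcal Rw_1\|\le\e^{-N_4}\big(\eta^{1/2}+\e^{K'}\eta^{-1/2}\big).
\]

{\it Step 4: conclusion.} Choose $\eta=\e^{2N_4+2}$ and $K'\ge2N_4+2$. Then
\[
\|\mathcal L(w_0+w_1)-F\|=\|q_a(B_0-B)-\mathcal Rw_1\|\le C\e\le\tfrac12 .
\]
Iteration gives an exact solution of $\mathcal Lw=F$ with $\|w\|\le\e^{-N_5}$. Let $\mathcal TF$ be the solution of least norm. It depends real-linearly on $F$.

The function $w=\mathcal TF$ solves $i\e w_t+\frac{\e^2}2w_{xx}-\frac12\om^2x^2w=F_1$, with $\|F_1\|\le C(1+\|w\|)$. Test functions form a core for the oscillator, so $w\in C([0,T];L^2)$ and Duhamel's formula holds. Start from a time at which $\|w(t)\|_{L^2}\le T^{-1/2}\|w\|$. By Mehler's formula, the kernel of the propagator is $O((\e|t|)^{-1/2})$ for short times. The Strichartz estimate \cite{KT} for the admissible pair $(6,6)$ then bounds both required norms by $C\e^{-2}(\|w\|+\|F_1\|)$. \eop

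{\it Proof of Theorem \ref{th1}(a).} Write $\mathcal N(q_a+w)=\mathcal N(q_a)+\mathcal Lw+Q(w)$. The second derivatives of $z\mapsto f(|z|^2)z$ are $O(|z|)$, and $q_a$ is bounded in $L^6(\Omega)$. Hence, in the unit ball of $L^6(\Omega)$,
\[
\|Q(w)-Q(\tilde w)\|\le C(\|w\|_{L^6}+\|\tilde w\|_{L^6})\|w-\tilde w\|_{L^6}.
\]
Take $K'\ge2N+K+2$. By \eqref{small} and Lemma \ref{inv}, the map $F\mapsto-\mathcal N(q_a)-Q(\mathcal TF)$ is a contraction of a ball of radius $C\e^{K'}$ in $L^2(\Omega)$. For its fixed point, $q=q_a+\mathcal TF$ solves \eqref{NLS}, and $\sup_t\|q-q_a\|_{L^2}\le C\e^{K+2}$. Since $q_a$ satisfies \eqref{main}, so does $q$. \eop

{\it Proof of Corollary \ref{cor}.} Approximate $n_0$ and $n_T$ in $L^1$ by smooth positive densities of equal mass that both equal $\delta\,{\rm sech}\,X$ for large $|X|$. For this pair, $\Phi$ is a diffeomorphism equal to the identity for large $|X|$. Apply Theorems \ref{th2}(b) and \ref{th1}(a), and let the approximation improve sufficiently slowly as $\e\to0$. \eop

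\bigskip
{\bf Observables and conclusions.}
Every regular genus zero flow is realized by exact solutions of \eqref{NLS} on its whole time interval. This includes multi-hump and non-analytic clouds in an axial trap. For the observables and design questions of \cite{T}, the results give the following.
\begin{itemize}
\item The density of the constructed solutions agrees with the modulation equations up to $O(\e^2)$, on any fixed interval that ends before the gradient catastrophe.
\item Two density images of a regular flow determine its initial phase up to a constant. By \eqref{stab}, the initial velocity is a Lipschitz function of the quantiles of the second image, although the Cauchy problem for \eqref{Euler} is ill-posed.
\item Any final density can be approached from any initial density of the same mass, in any physical time below $\pi/\om_\parallel$. No regular flow lasts for that half-period.
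\end{itemize}

These results do not remove modulational instability. They select special data, and we do not claim that the resulting solutions persist under errors of preparation. They also concern the 1D model only. The passage through the gradient catastrophe in a trap, and the three-dimensional effects that may accompany it, are not treated here.

\end{document}
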